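\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\def\bP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\I{\mathcal{I}}
\def\lra{\longrightarrow}
\def\Pic{\mathrm{Pic}}
\def\dv{\mathrm{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Short Hodge classes on surfaces in a threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Let $X$ be a smooth projective threefold, $H$ a very ample divisor and $S\in|dH|$ an integral surface, with $d\gg0$. We show that every line bundle on $S$ is represented, modulo $\Pic(X)$, by a divisor of total degree $O(q/d)$, where $-q$ is the square of its vanishing part. This determines all Hodge classes with $q=o(d^2)$ on the smooth members of $|dH|$. It also proves on every threefold, for $d\gg0$, the sharp bound for vanishing Hodge classes that Feyzbakhsh and Thomas derived from the Bayer--Macr\`i--Toda conjecture.
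\end{abstract}

\section{Introduction}
We work over $\mathbb C$. We fix a smooth projective threefold $X\subset\bP^n$ with hyperplane class $H$, and put $h=H^3$. Degrees are taken with respect to $H$.

Let $S\in|dH|$ be an integral surface and $L$ a line bundle on $S$. The numerical class of $L$ can be written uniquely as
$$
L\equiv\lambda(L)|_S+v(L),
$$
where $\lambda(L)\in N^1(X)_{\mathbb Q}$ and $v(L)$ is orthogonal to all divisors coming from $X$. For smooth $S$, the class $v(L)$ is the component of $c_1(L)$ in the vanishing cohomology. We call
$$
q(L):=-v(L)^2
$$
the \emph{norm} of $L$. It is non-negative by the Hodge index theorem, and it does not change when $L$ is twisted by a line bundle from $X$.

On a smooth $S$ the vanishing lattice is generated by vanishing cycles, which have square $-2$. So topology allows very short classes, however large $d$ is. The problem is to decide which short classes become of type $(1,1)$ somewhere in the family, and which curves then represent them. The parallel problem in which a class is measured by the codimension of its Noether--Lefschetz locus is classical \cite{G89,V89,O03}. For the norm, the main result is due to Feyzbakhsh and Thomas.

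\begin{theorem}[\cite{FT21}]\label{T:FT}
Assume that $(X,H)$ satisfies the Bogomolov--Gieseker conjecture of Bayer, Macr\`i and Toda \cite{BMT14}, and let $d\ge10$. If $L\cdot H=0$ and $c_1(L)\ne0$ in $H^2(S,\mathbb Q)$, then $L^2\le-2d+4$.
\end{theorem}

Their proof is by wall-crossing, and uses only certain instances of the conjecture. The conjecture is known for some threefolds, such as $\bP^3$ \cite{M14}, but it is false in general \cite{S17}. For $X=\bP^3$, Voisin's appendix to \cite{FT21} obtains nearly the same bound by classical methods. Toda \cite{T13}, also assuming the conjecture, showed on Calabi--Yau threefolds of Picard number one that the relevant two-dimensional sheaves are built from the ideal sheaves of two curves, as Denef and Moore had predicted \cite{DM11}.

We prove a description by two curves for line bundles of any norm, with no hypothesis on $X$. Let $\gamma$ be a Cartier divisor on $S$. Its \emph{pole scheme} $C_1$ and its \emph{zero scheme} $C_2$ are defined by the ideals
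$$
\cO_S\cap\cO_S(\gamma),\qquad \cO_S\cap\cO_S(-\gamma),
$$
and its \emph{size} is $e(\gamma):=\deg C_1+\deg C_2$. Here $\deg$ is the degree of the one-dimensional part. If $S$ is smooth and $\gamma=\sum m_i\Gamma_i$ with $\Gamma_i$ distinct integral curves, then $e(\gamma)=\sum|m_i|\deg\Gamma_i$.

\begin{theorem}\label{T:main}
There are constants $c,d_0$, depending only on $X\subset\bP^n$, with the following property. Let $d\ge d_0$, let $S\in|dH|$ be integral, and let $L$ be a line bundle on $S$ of norm $q$. Then $L\cong M|_S(\gamma)$ for some $M\in\Pic(X)$ and some Cartier divisor $\gamma$ whose size $e$ satisfies:
\begin{itemize}
\item[(i)] $e\le c\,q/d$;
\item[(ii)] $q\ge e\,\bigl(d-2e-c\,(q+d^2)^{1/3}\bigr)$.
\end{itemize}
In particular, $e\le(1+o(1))\,q/d$ if $d\to\infty$ and $q=o(d^2)$.
\end{theorem}

For large $d$ this removes the conjecture from Theorem \ref{T:FT}. The only possible exceptions are already line bundles on $X$.

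\begin{theorem}\label{T:bound}
Let $d\gg0$ and let $S\in|dH|$ be integral. Let $L$ be a numerically non-trivial line bundle on $S$ with $L\cdot H=0$. Then
$$
L^2\le-2d+4,
$$
unless $L=M|_S$ for some $M\in\Pic(X)$ with $H\cdot M^2=-1$, in which case $L^2=-d$.
\end{theorem}

The bound is attained by the difference of two disjoint lines on a smooth surface in $\bP^3$. A non-zero vanishing class does not come from $X$, so the Lefschetz $(1,1)$ theorem gives the following.

\begin{corollary}
For $d\gg0$, a sum of $m$ disjoint vanishing cycles with $1\le m\le d-3$ is not of type $(1,1)$ on any smooth member of $|dH|$.
\end{corollary}

On smooth surfaces we can list all classes of norm up to a fixed multiple of $d^2$.

\begin{theorem}\label{T:smooth}
There are $\varepsilon,\delta>0$, depending only on $X\subset\bP^n$, such that the following holds for $d\gg0$ and every smooth $S\in|dH|$. If $q=q(L)\le\varepsilon d^2$, there is a unique divisor $\gamma=\sum m_i\Gamma_i$ of size at most $\delta d$ such that $L(-\gamma)$ extends to $X$, and
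$$
q=d\sum m_i^2\deg\Gamma_i+O(q^2/d^2).
$$
\end{theorem}

These results have two limitations. Unlike the threshold in Theorem \ref{T:FT}, our $d_0$ depends on $X$. We also prove nothing about the Bayer--Macr\`i--Toda conjecture itself.

In \S\ref{S:setup} we collect numerical preliminaries. In \S\ref{S:curves} we show that if $L$ has small norm, then small twists of both $L$ and $L^{-1}$ have sections. This step is classical in spirit, like Voisin's appendix, and uses Castelnuovo's method on a finite set in uniform position. In \S\ref{S:lift} we use these two sections to embed $H^0(L(t))$ and $H^2(L(t))^\vee$ into spaces of sections on $X$, for a suitable $t$ near $d/2$. Theorem \ref{T:main} is proved in \S\ref{S:proof}, and its consequences in \S\ref{S:conseq}.

\section{Numerical set-up}\label{S:setup}

All implied constants depend only on $X\subset\bP^n$, and $d$ is assumed large in terms of these data. We write $L(t)=L\otimes\cO(tH)$ and $x_+=\max(x,0)$, and we use additive notation for line bundles on $X$. Fix a norm $|\cdot|$ on $N^1(X)_{\mathbb R}$. By the Hodge index theorem, the form $(A,B)\mapsto H\cdot A\cdot B$ on this space is non-degenerate, and it is negative definite on the hyperplane $H^2\cdot A=0$. The class $\lambda(L)$ is characterized by
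$$
d\,H\cdot\lambda(L)\cdot A=L\cdot A|_S\qquad\text{for all }A,
$$
and we have
\begin{equation}\label{E:q}
-L^2=q(L)-d\,H\cdot\lambda(L)^2 .
\end{equation}
Since $H$ is interior to the nef cone, an effective $1$-cycle $C$ satisfies $C\cdot A=O(|A|\deg C)$. Applying this to $H\cdot E$, we find $|E|=O(\deg E)$ for every effective divisor $E$ on $X$.

\begin{lemma}\label{L:size}
Let $\gamma$ be a Cartier divisor of size $e$ on $S$, with pole scheme $C_1$ and zero scheme $C_2$. The $1$-cycle of $\gamma$ is $[C_2]-[C_1]$. Consequently
$$
\gamma\cdot A=O(e|A|),\qquad|\lambda(\gamma)|=O(e/d),\qquad-\gamma^2=q(\gamma)+O(e^2/d).
$$
If $e=0$ then $\gamma=0$.
\end{lemma}

\begin{proof}
Let $R$ be the local ring of $S$ at the generic point of a curve, and let $f=a/b$ be a local equation of $\gamma$, with $a,b\in R$. The ideals of $C_1$ and $C_2$ are $I_1=R\cap f^{-1}R$ and $I_2=fI_1$. From $aI_1=bI_2$ we get
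$$
\ell(R/a)+\ell(R/I_1)=\ell(R/b)+\ell(R/I_2).
$$
This is the first assertion, and the estimates follow from it and \eqref{E:q}. If $e=0$, the local equations of $\gamma$ and their inverses are regular in codimension one. They are then regular everywhere, because $S$ is Cohen--Macaulay.
\end{proof}

Twisting by $\Pic(X)$ translates $\lambda(L)$ by a lattice of full rank. So we can always arrange that $|\lambda(L)|=O(1)$, and we then call $L$ \emph{normalized}. In that case $L^{-1}$ is normalized too, and has the same norm.

The surface $S$ is Gorenstein, with $\omega_S=(K_X+dH)|_S$ and $\chi(\cO_S)=hd^3/6+O(d^2)$. Writing $\lambda=\lambda(L)$ and $q=q(L)$, Riemann--Roch reads
\begin{equation}\label{E:RR}
\chi(L(t))=\chi(\cO_S)+\frac d2\,H\cdot(\lambda+tH)\cdot\bigl(\lambda+(t-d)H-K_X\bigr)-\frac q2 .
\end{equation}
For normalized $L$ and $0\le t\le d$ this gives
\begin{equation}\label{E:RR2}
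\chi(L(t))=\frac h6\bigl(t^3+(d-t)^3\bigr)-\frac q2+O(d^2).
\end{equation}

\section{Line bundles on a hyperplane section}\label{S:curves}

Let $H_1$ be a general hyperplane and $D=S\cap H_1$. This is an integral Gorenstein curve of degree $dh$, with $\omega_D=(K_X+(d+1)H)|_D$.

We recall the uniform position principle \cite[Ch.~III, \S1]{ACGH}. The monodromy group of a general hyperplane section $\Gamma$ of $D$ is the full symmetric group. Hence, if a given linear system on $D$ has rank $w$ on $\Gamma$, then any $w$ points of $\Gamma$ impose independent conditions on it. If two systems have ranks $w,w'\ge1$ on $\Gamma$, their product therefore has rank at least
\begin{equation}\label{E:cast}
\min(dh,\ w+w'-1).
\end{equation}
Indeed, take a subset of $\Gamma$ of this cardinality and a point $p$ in it. The other points split into two sets with at most $w-1$ and $w'-1$ elements. So some product of two sections vanishes at all of them, but not at $p$.

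The next statement is an approximate form, for $D$, of Max Noether's bound for plane curves \cite{H86}.

\begin{prop}\label{P:noether}
Let $N$ be a line bundle on $D$ of degree $udh$, where $0\le u<d$. Then
$$
h^0(D,N)\le\frac h2u^2+O(d).
$$
\end{prop}

\begin{proof}
Let $H_2$ be a general hyperplane, $Y=X\cap H_1\cap H_2$ and $\Gamma=D\cap H_2\subset Y$. The curve $Y$ is smooth and connected, of degree $h$ and of fixed genus. By Serre vanishing and the Koszul complex, $H^0(X,jH)\to H^0(Y,jH)$ is onto for all $j$ above a fixed bound. For $j<d$, a non-zero section of $\cO_Y(j)$ cannot vanish on $\Gamma$. Hence $H^0(X,jH)$ has rank at least $jh-O(1)$ on $\Gamma$, for $0\le j<d$.

Let $w(k)$ be the rank of $H^0(D,N(k))$ on $\Gamma$. Then
$$
w(k)=h^0(N(k))-h^0(N(k-1)),\qquad dh-w(k)=h^1(N(k-1))-h^1(N(k)).
$$
By \eqref{E:cast} there is a constant $c_1$ such that
\begin{equation}\label{E:growth}
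w(k+j)\ge\min\bigl(dh,\ w(k)+jh-c_1\bigr)\qquad\text{if }w(k)>0,\ 0\le j<d.
\end{equation}
Only finitely many values of $k$ will be used, so one $\Gamma$ serves for all of them. Write $w(0)=hx$.

Suppose first that $x\le u$. Then $w(0)<dh$, and \eqref{E:growth} gives $w(-j)\le(h(x-j)+c_1)_+$ for $0\le j<d$. Since $N(-d)$ has negative degree,
$$
h^0(N)=\sum_{j=0}^{d-1}w(-j)\le\frac h2x^2+O(d)\le\frac h2u^2+O(d).
$$

Suppose now that $x>u$. Then $w(0)>0$, and \eqref{E:growth} gives $dh-w(j)\le(h(d-x-j)+c_1)_+$ for $0\le j<d$. Also $h^1(N(d-1))=O(d)$, because the degree of $\omega_D\otimes N^{-1}(1-d)$ is at most $O(d)$. Therefore
$$
h^1(N)\le\frac h2(d-x)^2+O(d)\le\frac h2(d-u)^2+O(d).
$$
Adding $\chi(N)=hud-hd^2/2+O(d)$ gives the result.
\end{proof}

\begin{corollary}\label{C:low}
Let $L$ be normalized, of norm $q$. If $0\le t\le d$ and $H^0(S,L(t))=0$, then $ht^3\le3q+O(d^2)$.
\end{corollary}

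\begin{proof}
Put $N=\omega_S\otimes L^{-1}(-t)$. Serre duality and repeated restriction to $D$ give
$$
\chi(L(t))\le h^0(S,N)\le\sum_{j\ge0}h^0\bigl(D,N(-j)|_D\bigr).
$$
The $j$-th bundle has degree $u_jdh$ with $u_j=d-t-j+O(1)$. The terms with $u_j<0$ vanish. There are $O(1)$ terms with $u_j\ge d$, and each is $O(d^2)$. Proposition \ref{P:noether} applies to the remaining $O(d)$ terms. Thus
$$
\chi(L(t))\le\frac h6(d-t)^3+O(d^2),
$$
and we compare with \eqref{E:RR2}.
\end{proof}

\section{Lifting sections to the threefold}\label{S:lift}

The error $O(d^2)$ in Corollary \ref{C:low} is much larger than the smallest norms we want to detect. In this section we derive an inequality with no error term.

Assume that we are given non-zero sections
$$
s_0\in H^0(S,L(\alpha)),\qquad s_0'\in H^0(S,L^{-1}(\alpha)),\qquad1\le\alpha\le\eta d,
$$
where $\eta>0$ is sufficiently small in terms of $X\subset\bP^n$. Implied constants do not depend on $\eta$.

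If $B\in\Pic(X)$ and $dH-B$ is ample, then $H^0(X,B)\to H^0(S,B)$ is bijective by Kodaira vanishing. Let $A,A'\in\Pic(X)$ be such that $dH-A-A'$ is ample. For $s\in H^0(S,L\otimes A)$ and $s'\in H^0(S,L^{-1}\otimes A')$, the product $ss'$ then has a unique extension
$$
P(s,s')\in H^0(X,A+A').
$$
By uniqueness, $P$ is bilinear and commutes with multiplication by sections on $X$, wherever it is defined. Put
$$
Z=\dv\,P(s_0,s_0')\in|2\alpha H|.
$$
Since $S$ is integral, $s_0s_0'\ne0$, so $S$ is not a component of $Z$.

For $\alpha\le t<d-\alpha$, let $E_t$ and $E'_t$ be the fixed divisors on $X$ of the linear systems
$$
\{P(s,s_0'):s\in H^0(L(t))\},\qquad\{P(s_0,s'):s'\in H^0(L^{-1}(t))\}.
$$
As $|H|$ has no base points, $E_t$ and $E'_t$ are at most $Z$, and they are non-increasing in $t$. We want to split $Z$ into a part contained in $E_t$ and a part contained in $E'_{t'}$. The obstruction is the effective divisor
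$$
G(t,t')=(Z-E_t-E'_{t'})_+ ,
$$
where the positive part is taken coefficient by coefficient.

\begin{lemma}\label{L:minor}
If $t+t'<d$ and $G(t,t')\ne0$, then $\deg G(t,t')\ge h(d-t-t')$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a component of $G=G(t,t')$. Choose $s\in H^0(L(t))$ and $s'\in H^0(L^{-1}(t'))$ so that $P(s,s_0')$ and $P(s_0,s')$ vanish along $\Sigma$ to the least possible orders. Consider
$$
W=P(s,s')P(s_0,s_0')-P(s,s_0')P(s_0,s')\in H^0\bigl(X,(t+t'+2\alpha)H\bigr).
$$
The second product has smaller order along $\Sigma$ than the first, so $W\ne0$. Both products vanish on $Z-G=\min(Z,E_t+E'_{t'})$, and their restrictions to $S$ are equal. Hence $\dv\,W\ge S+Z-G$. Taking degrees gives
$$
(t+t'+2\alpha)h\ge dh+2\alpha h-\deg G.\qedhere
$$
\end{proof}

Serre duality will require $t+t'$ to be slightly larger than $d$, where Lemma \ref{L:minor} does not apply. We get around this by moving $t$. Fix an integer $k\ge0$ such that $kH-K_X$ is globally generated.

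\begin{lemma}\label{L:window}
There is an integer $t=d/2+O(\alpha)$ such that $G(t,d-t+k)=0$.
\end{lemma}

\begin{proof}
Start with $t_0=\lfloor d/2\rfloor$. Given $t_i$, put $t_i'=d-t_i+k$, $G_i=G(t_i,t_i')$ and $g_i=\deg G_i$. If $g_i=0$ we stop. Otherwise we set
$$
t_{i+1}=t_i-g_i-k-1.
$$
Since $E_{t_{i+1}}\ge E_{t_i}$, the divisor $G(t_{i+1},t_i')$ has degree at most $g_i$. But $d-t_{i+1}-t_i'=g_i+1$, so this divisor is zero by Lemma \ref{L:minor}. It follows that
$$
E_{t_{i+1}}\ge\max\bigl(E_{t_i},\,Z-E'_{t_i'}\bigr)=E_{t_i}+G_i .
$$
All the $E_t$ are at most $Z$. So the sum of the $g_i$ over the completed steps is at most $\deg Z=2h\alpha$, and each new $g_i$ is also at most $2h\alpha$. A step lowers $t_i$ by at most $(k+2)g_i$. Hence all the integers $t_i,t'_i$ that occur are $d/2+O(\alpha)$, and for small $\eta$ they lie in the range where $E_t$ and $E'_t$ are defined. The process stops after at most $2h\alpha$ steps.
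\end{proof}

\begin{prop}\label{P:lift}
There are $M,A_1,A_2\in\Pic(X)$ and a Cartier divisor $\gamma$ on $S$, with pole scheme $C_1$ and zero scheme $C_2$, such that:
\begin{itemize}
\item[(a)] $L\cong M|_S(\gamma)$, and $C_1,C_2\subset Z\cap S$;
\item[(b)] $A_1+A_2=K_X+dH$, and $|A_i-\frac d2H|=O(\alpha)$;
\item[(c)] if $r_i$ is the rank of $H^0(X,A_i)\to H^0(C_i,A_i)$, then
\begin{equation}\label{E:key}
2(r_1+r_2)\le-\gamma^2-\gamma\cdot(A_1-A_2).
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
Take $t$ as in Lemma \ref{L:window}. Put $E=E_t$ and $E'=Z-E$, so that $0\le E'\le E'_{d-t+k}$. Since $Z|_S=\dv\,s_0+\dv\,s_0'$, we may define
$$
\gamma=E|_S-\dv\,s_0'=\dv\,s_0-E'|_S.
$$
We also put
$$
M=\alpha H-E,\qquad A_1=M+tH,\qquad A_2=K_X+dH-A_1 .
$$
Then $L\cong M|_S(\gamma)$, and both Cartier divisors $Z|_S\pm\gamma$ are effective. This gives (a). Part (b) follows from $|E|=O(\alpha)$.

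For $0\ne s\in H^0(S,L(t))$, divide $P(s,s_0')$ by an equation of $E$. The result is a section of $A_1$ on $X$ whose restriction to $S$ has divisor $\dv\,s-\gamma$. Its local equations on $S$ lie in $\cO_S\cap\cO_S(\gamma)$, so it vanishes on $C_1$. We obtain an injection
$$
H^0(S,L(t))\hookrightarrow H^0(X,\I_{C_1}\otimes A_1).
$$

Next let $0\ne s'\in H^0(S,\omega_S\otimes L^{-1}(-t))$. The section $P(s_0,s')$ is defined, because $(t-\alpha)H-K_X$ is ample. Choose $\kappa\in H^0(X,kH-K_X)$ not vanishing on any component of $Z$. Then $\kappa P(s_0,s')=P(s_0,\kappa s')$ vanishes on $E'_{d-t+k}$, so $P(s_0,s')$ vanishes on $E'$. Dividing by an equation of $E'$, we get a section of $A_2$ whose restriction to $S$ has divisor $\dv\,s'+\gamma$. This gives an injection
$$
H^2(S,L(t))^\vee\hookrightarrow H^0(X,\I_{C_2}\otimes A_2).
$$

Together the two injections yield
$$
\chi(L(t))\le h^0(X,A_1)+h^0(X,A_2)-r_1-r_2 .
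$$
By (b), each $A_i-K_X$ is ample. Kodaira vanishing and Serre duality on $X$ then show that
$$
h^0(X,A_1)+h^0(X,A_2)=\chi(X,A_1)-\chi(X,A_1-dH)=\chi(S,A_1).
$$
Finally $L(t)=A_1|_S(\gamma)$ and $\omega_S=(A_1+A_2)|_S$. By Riemann--Roch,
$$
\chi(S,A_1)-\chi(L(t))=-\tfrac12\gamma^2-\tfrac12\gamma\cdot(A_1-A_2),
$$
and (c) follows.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

It remains to bound the ranks $r_i$ from below. For a subscheme $V\subset\bP^n$, let $\varphi_V(j)$ be the number of conditions that $V$ imposes on forms of degree $j$. We use the standard fact that
\begin{equation}\label{E:mono}
\varphi_V(j)\Big/\binom{j+n}{n}\quad\text{is non-increasing in }j.
\end{equation}
To see this, pass to an initial ideal. Give a pair of standard monomials $(x^a,x_ix^a)$ with $|a|=j$ the weight $a_i+1$. Divisors of standard monomials are standard, so counting the total weight in two ways gives $(j+1)\varphi_V(j+1)\le(j+n+1)\varphi_V(j)$.

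\begin{lemma}\label{L:rank}
In the situation of Proposition \ref{P:lift}, let $e_i=\deg C_i$. There is an integer $m=d/2+O(\alpha)$ such that
$$
r_i\ge e_i(m-e_i)\qquad\text{and}\qquad r_i\ge12^{-n}d\,e_i .
$$
\end{lemma}

\begin{proof}
If $B$ is ample, then $K_X+3H+B$ is globally generated, by Kodaira vanishing and Castelnuovo--Mumford regularity. So there is $m=d/2+O(\alpha)$ such that both $A_i-mH$ are globally generated. For small $\eta$ we have $d/4\le m\le d$. Multiplying by a section of $A_i-mH$ that vanishes at no associated point of $C_i$, we get $r_i\ge\varphi_{C_i}(m)$.

We may assume $e_i>0$. Let $\Delta=C_i\cap H_1$ be a general hyperplane section, of length $e_i$. Then
$$
\varphi_{C_i}(j)-\varphi_{C_i}(j-1)\ge\varphi_\Delta(j).
$$
Since $\varphi_\Delta(j)=e_i$ for $j\ge e_i-1$, the first inequality follows.

For the second, note that $\Delta$ is contained in the finite complete intersection $\Delta'=S\cap Z\cap H_1\subset X$, of type $(d,2\alpha,1)$. Let $j\ge2d$. The Koszul complex and Serre vanishing show that $H^0(X,jH)\to H^0(\Delta',jH)$ is onto, and so is $H^0(\bP^n,\cO(j))\to H^0(X,jH)$. Thus $\varphi_\Delta(j)=e_i$ for $j\ge2d$, and $\varphi_{C_i}(3d)\ge de_i$. By \eqref{E:mono},
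$$
\varphi_{C_i}(m)\ge\Bigl(\frac m{3d}\Bigr)^n\varphi_{C_i}(3d)\ge12^{-n}de_i .\qedhere
$$
\end{proof}

\emph{Proof of Theorem \ref{T:main}.}
We may assume that $L$ is normalized. Put
$$
\alpha=\bigl\lceil c_2(q+d^2)^{1/3}\bigr\rceil.
$$
By Corollary \ref{C:low}, we can fix the constant $c_2$ so that $L(\alpha)$ and $L^{-1}(\alpha)$ both have non-zero sections whenever $\alpha\le d$.

Suppose first that $\alpha\le\eta d$. Take $\gamma$ as in Proposition \ref{P:lift}, and let $e=e_1+e_2$ be its size. By part (a) of that proposition, $e=O(\alpha d)$. Lemma \ref{L:size} and \eqref{E:key} therefore give
$$
2(r_1+r_2)\le q+c_3\,e\alpha,
$$
with $c_3$ independent of $\eta$. We now fix $\eta$, small enough for the preceding arguments and such that $c_3\eta\le12^{-n}$. The second inequality of Lemma \ref{L:rank} gives $12^{-n}de\le q$, which is (i). The first gives
$$
q\ge2me-2e^2-c_3e\alpha\ge e\bigl(d-2e-O(\alpha)\bigr),
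$$
which is (ii).

Suppose now that $\alpha>\eta d$. Since $d$ is large, $q\ge c_4d^3$ for a constant $c_4>0$. For $c$ large the right-hand side of (ii) is then non-positive, so only (i) needs proof. Let $t=2d+\lceil2\sqrt{q/d}\,\rceil$. Then $H^2(S,L(t))=0$, because $\omega_S\otimes L^{-1}(-t)$ has negative degree. By \eqref{E:RR},
$$
\chi(L(t))\ge\frac h8dt^2-\frac q2>0 .
$$
So $L(t)=\cO_S(\gamma)$ for an effective divisor $\gamma$. Its size is
$$
O(dt)=O\bigl(d^2+\sqrt{qd}\,\bigr)=O(q/d),
$$
as required. \hfill$\square$

\section{Proofs of Theorems \ref{T:bound} and \ref{T:smooth}}\label{S:conseq}

\begin{lemma}\label{L:line}
Let $\ell\subset X$ be a line. Then $K_X\cdot\ell\ge-4$. If $A-K_X-2H$ is ample, then $H^0(X,A)\to H^0(\ell,A)$ is onto.
\end{lemma}

\begin{proof}
The normal bundle of $\ell$ in $X$ has rank two and degree $-K_X\cdot\ell-2$. It embeds in $\cO_\ell(1)^{n-1}$, so its degree is at most $2$.

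On the blow-up $\widetilde X$ of $X$ along $\ell$, with exceptional divisor $F$, the class $H-F$ is nef. We have
$$
A-F=K_{\widetilde X}+2(H-F)+(A-K_X-2H).
$$
Kawamata--Viehweg vanishing gives $H^1(X,\I_\ell\otimes A)=0$.
\end{proof}

\emph{Proof of Theorem \ref{T:bound}.}
Suppose that $-L^2<2d-4$, and put $\lambda=\lambda(L)$. Since $H^2\cdot\lambda=0$, we have $H\cdot\lambda^2\le0$. By \eqref{E:q}, $q=q(L)<2d$.

So the first case in the proof of Theorem \ref{T:main} applies, with $\alpha=O(d^{2/3})$. Undoing the normalizing twist, we get $L\cong M|_S(\gamma)$ with $\gamma$ as in Proposition \ref{P:lift}. Part (i) of the theorem bounds the size $e$ of $\gamma$ by a constant. Part (ii) then gives
\begin{equation}\label{E:small}
q\ge de-O(d^{2/3}),
\end{equation}
and hence $e\le2$. From
$$
0=L\cdot H=d\,H^2\cdot M+\deg C_2-\deg C_1
$$
we deduce that $H^2\cdot M=0$ and $\deg C_1=\deg C_2$. Thus $e=0$ or $e=2$.

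If $e=0$, then $L=M|_S$ and $L^2=d\,H\cdot M^2$. The integer $H\cdot M^2$ is negative because $M\not\equiv0$. Our assumption on $L^2$ forces it to be $-1$, which is the exceptional case.

If $e=2$, then \eqref{E:q} and \eqref{E:small} give $-H\cdot\lambda^2=O(d^{-1/3})$, so $|\lambda|=O(d^{-1/6})$. The class of $M$ is $\lambda-\lambda(\gamma)$, and it lies in a fixed lattice. Hence $M\equiv0$ for $d\gg0$, and $L^2=\gamma^2$.

The one-dimensional part of $C_i$ is a line $\ell_i$, and $r_i\ge A_i\cdot\ell_i+1$ by Lemma \ref{L:line}. Now \eqref{E:key} gives
\begin{align*}
-\gamma^2&\ge2A_1\cdot\ell_1+2A_2\cdot\ell_2+4+(\ell_2-\ell_1)\cdot(A_1-A_2)\\
&=(K_X+dH)\cdot(\ell_1+\ell_2)+4\ \ge\ 2d-4.
\end{align*}
This contradicts the assumption on $L^2$. \hfill$\square$

\medskip
\emph{Proof of Theorem \ref{T:smooth}.}
Let $\gamma=\sum m_i\Gamma_i$ be any divisor on $S$, of size $e$, and let $\nu_i=\deg\Gamma_i$. General projection to a plane gives $0\le p_a(\Gamma_i)\le\nu_i^2$. The cone over the projected curve is a hypersurface of degree $\nu_i$ that contains $\Gamma_i$ and no other $\Gamma_j$. Hence $0\le\Gamma_i\cdot\Gamma_j\le\nu_i\nu_j$ for $i\ne j$. By adjunction, $\Gamma_i^2=-d\nu_i+O(\nu_i^2)$. With Lemma \ref{L:size} we obtain
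\begin{equation}\label{E:form}
q(\gamma)=d\sum m_i^2\nu_i+O(e^2)\ \ge\ de-O(e^2).
\end{equation}

Choose $\delta>0$ so that \eqref{E:form} implies $q(\gamma)>0$ whenever $0<e\le2\delta d$. If two divisors of size at most $\delta d$ have the same class modulo $\Pic(X)$, their difference has norm zero. They are therefore equal, which proves uniqueness.

For existence take $\varepsilon=\delta/c$, with $c$ as in Theorem \ref{T:main}. That theorem provides a divisor of size $e\le cq/d\le\delta d$, and \eqref{E:form} is the stated formula. \hfill$\square$

\end{document}
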